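\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\Ex{\mathbf E}
\newcommand\Prob{\mathbf P}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\cE{\mathcal E}
\newcommand\Normal{\mathcal N}
\newcommand\dto{\overset{d}{\to}}
\newcommand\bra[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Spectrum fluctuations for beta ensembles with small $\beta$ and general potentials: a birth-and-death approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study beta ensembles on the real line when $\beta\to0$ and $n\beta\to\infty$, at arbitrary rates. We show that linear statistics are asymptotically Gaussian, with a variance given by a Dirichlet problem, whatever the shape of the support. This holds for every real analytic potential, including multi-cut and critical ones, and for all but countably many multiples of any H\"older continuous potential. Wherever the equilibrium density is continuous and positive, the eigenvalue counting function is asymptotically Gaussian and logarithmically correlated, with variance $\log(n\beta)/(\pi^2\beta)$.
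\end{abstract}

\section{Introduction}

The beta ensemble with potential $V$ consists of $n$ real particles with joint density
\begin{equation}\label{density}
\frac1{Z_{n,\beta}}\prod_{i<j}|\lambda_i-\lambda_j|^\beta\, e^{-\frac{n\beta}2(V(\lambda_1)+\dots+V(\lambda_n))}.
\end{equation}
Gaussian beta ensembles correspond to $V(x)=x^2/2$. Throughout the paper, $V$ is locally H\"older continuous and $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. Write $U^\chi(z)=\int\log|z-x|\,\chi(dx)$ and $\cE(\chi)=-\int U^\chi d\chi$. The equilibrium measure $\mu$ is the compactly supported probability measure such that, for some constant $\ell$,
\[
\zeta:=V/2-U^\mu-\ell\ge0\ \text{ on }\R,\qquad \zeta=0\ \text{ on }\supp\mu
\]
(see \cite[Chapter I]{ST}). Let $K=\{\zeta=0\}$. We are interested in the linear statistics $S_n(f)=\sum_jf(\lambda_j)$ and the counting function $N(E)=\#\{j:\lambda_j\le E\}$.

For fixed $\beta$, the fluctuations of $S_n(f)$ depend on the geometry of $K$. They are Gaussian for regular one-cut potentials \cite{Joh}. With several cuts they contain an oscillating discrete component, and the central limit theorem fails \cite{BG,Pas,Shc}. Critical potentials are treated in \cite{BLS} under extra conditions on $f$. The counting function is asymptotically Gaussian for the GUE \cite{Gus} and, for every fixed $\beta$, in the regular one-cut case \cite{BMP}. Nikeghbali \cite{Nik} recently showed that $N(E)$ is always distributed as a sum of independent Bernoulli variables.

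Now let $\beta$ depend on $n$. The case where $n\beta$ has a finite limit is studied in \cite{DM,HL,NT}. For $n\beta\to\infty$, Trinh \cite{Tri} obtained the central limit theorem for Gaussian beta ensembles from their tridiagonal model, and pointed to eigenvalue counting as an open problem. The closest work to ours is that of Dworaczek Guera, Lambert and Peilen \cite{DLP}. They assume that $V$ is analytic, one-cut and off-critical, and that $\beta\gg n^{-1+c}$. They prove a global central limit theorem for smooth $f$, and a mesoscopic one when also $\beta\ll(\log n)^{-1-c}$. Their method inverts the loop equations, which is where the one-cut assumption enters.

We show that the geometric assumptions can be dropped in the whole regime
\begin{equation}\label{regime}
n\to\infty,\qquad \beta\to0,\qquad \kappa:=n\beta\to\infty.
\end{equation}
To describe the variance, let
\[
D(h)=\frac1{2\pi^2}\iint_{\R^2}\Big(\frac{h(x)-h(y)}{x-y}\Big)^2dx\,dy,
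\]
and define
\begin{align*}
\sigma_f^2&=\inf\{D(h):\ h\text{ Lipschitz with compact support},\ h=f\text{ near }K\},\\
\tau_f^2&=\sup\Big\{2\int fg\,d\mu-\cE(g\mu):\ g\in C_c(\R),\ \int g\,d\mu=0\Big\}.
\end{align*}
Thus $2\pi\sigma_f^2$ is the least Dirichlet energy of an extension of $f|_K$ to the plane. For $K=[-2,2]$, $\sigma_f^2$ is the variance found in \cite{Joh,Tri}.

\begin{theorem}\label{thm:global}
Let $f$ be a measurable function, bounded in absolute value by a polynomial and Lipschitz near $K$. Assume \eqref{regime}.
\begin{itemize}
\item[\rm(i)] For every $V$, all limit points of $\beta\Var[S_n(f)]$ lie in $[\tau_f^2,\sigma_f^2]$.
\item[\rm(ii)] If $\tau_f=\sigma_f$, then
\[
\sqrt\beta\,\big(S_n(f)-\Ex[S_n(f)]\big)\dto\Normal(0,\sigma_f^2).
\]
\item[\rm(iii)] The equality $\tau_f=\sigma_f$ holds for all $f$ if $K$ has countable boundary and the absolutely continuous part of $\mu$ has positive density almost everywhere on $K$. This includes every real analytic $V$. For an arbitrary $V$, it holds for all $f$ when the potential is $tV$, for every $t>0$ outside a countable set.
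\end{itemize}
\end{theorem}

In particular, the numbers of particles in the cuts of a multi-cut ensemble are jointly Gaussian on the scale $\beta^{-1/2}$. Since they are integers, the condition $\beta\to0$ is necessary. Our second result requires only a local hypothesis.

\begin{theorem}\label{thm:count}
Suppose that $\mu$ has a continuous positive density $\mu'$ on an open interval $I$, and let $I_0\subset I$ be a compact interval. Assume \eqref{regime}. The points below may depend on $n$.
\begin{itemize}
\item[\rm(i)] If $E_1,\dots,E_k\in I_0$ and $\log(1+\kappa|E_i-E_j|)/\log\kappa\to\gamma_{ij}$, then
\[
\pi\sqrt{\frac\beta{\log\kappa}}\,\Big(N(E_i)-\Ex[N(E_i)]\Big)_{i\le k}\dto\Normal\big(0,(1-\gamma_{ij})_{i,j\le k}\big).
\]
\item[\rm(ii)] If $a<b$ lie in $I_0$ and $P:=n(b-a)\mu'(a)\to\infty$, then
\[
\frac{N(b)-N(a)-\Ex[N(b)-N(a)]}{s_n}\dto\Normal(0,1),\qquad
s_n^2=\frac4\pi\int_0^\infty\frac{\sin^2(\omega/2)}{\omega(\pi\beta+\omega/P)}\,d\omega.
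\]
\end{itemize}
In both cases the second moments converge as well.
\end{theorem}

The variance $s_n^2$ passes from the Poisson value $P$, when $\beta P\to0$, to the random matrix value $2\log(\beta P)/(\pi^2\beta)$, when $\beta P\to\infty$.

Here is the idea of the proofs. Instead of transporting particles, we insert and remove them. This operation needs no smoothness of $V$ and is not obstructed by gaps in the support. It yields an upper and a lower bound for the variance, in which the interaction appears through the kernels $1-d^\beta$ and $d^{-\beta}-1$, where $d$ is a chordal distance. Both kernels behave like $\beta\log(1/d)$, so the bounds meet as $\beta\to0$. They hold for arbitrary weights and hence under exponential tilting, which gives the central limit theorem. By M\"obius invariance they can be used at any scale. Negative correlation of the particles then allows us to add up the scales.

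The upper bound rests on the Bochner identity for birth-and-death dynamics \cite{BCDP}. Its use when one minus the Boltzmann factor is positive definite is due to Kondratiev, Kuna and Ohlerich \cite{KKO}. A related property, the Lorentzian property for $\beta\le2$, is applied to Gaussian beta ensembles in \cite{Zha}. The lower bound is a Cram\'er--Rao inequality in the spirit of Mermin \cite{Mer}. The common limit of the bounds is the Debye--H\"uckel prediction; see \cite{BL} for the planar gas.

Section 2 constructs a monotone coupling and Section 3 proves the variance bounds, both for arbitrary weights. Section 4 studies the mean density of \eqref{density}. The two theorems are proved in Section 5, and Section 6 contains some remarks.

\section{A monotone coupling}

Let $\T=\R/2\pi\mathbb Z$ and $d(x,y)=|\sin\frac{x-y}2|$. Let $\nu\neq0$ be a finite measure on $\T$, either without atoms or with finite support. Put
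\[
Z_l(\nu)=\frac1{l!}\int\prod_{i<j}d(x_i,x_j)^\beta\,\nu(dx_1)\cdots\nu(dx_l),
\]
with $Z_l=0$ for $l<0$. When $Z_l(\nu)>0$, let $X_l=X_l(\nu)$ be the random $l$-point set with the corresponding law. In this section $0<\beta<2$.

\begin{lemma}\label{lem:mono}
If $\nu$ has $q$ atoms $x_0,\dots,x_{q-1}$ and $0\le l<q$, then $\Prob(x_0\in X_l)\le\Prob(x_0\in X_{l+1})$.
\end{lemma}

\begin{proof}
We use induction on $q$. The cases $l=0$ and $l=q-1$ are trivial, so let $1\le l\le q-2$. Put $d_{ij}=d(x_i,x_j)$ and write $\nu(\{x_j\})=e^{t_j}d_{0j}^{-\beta/2}$ for $j\ge1$. For $A\subset\{1,\dots,q-1\}$ let
\[
G_A^\pm=\prod_{j\in A}e^{t_j}d_{0j}^{\pm\beta/2}\prod_{i<j\in A}d_{ij}^\beta,\qquad
Z_k^+=\sum_{|A|=k-1}G_A^+,\qquad Z_k^-=\sum_{|A|=k}G_A^-.
\]
The odds of the event $x_0\in X_k$ are $\nu(\{x_0\})Z_k^+/Z_k^-$. So we must show that
\[
\Phi(x,t):=\log\frac{Z_l^+}{Z_l^-}-\log\frac{Z_{l+1}^+}{Z_{l+1}^-}\le0
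\]
for all distinct $x_j$ and all real $t_j$. Let $r=\min_{j\ge1}d_{0j}$.

\emph{Step 1: $\Phi$ is bounded above.} For $\beta=2$ the lemma is classical. Indeed, $\Prob(x_0\in X_l)$ is then $\nu(\{x_0\})$ times the sum of the squared moduli at $e^{ix_0}$ of the first $l$ orthonormal polynomials. Each $Z_k^\pm$ is within a factor $2^q$ of its largest term. That term is the power $\beta/2$ of the largest term for the parameters $(2,2t/\beta)$. Hence $\Phi$ is at most a constant depending on $q$.

\emph{Step 2: $\limsup\Phi\le0$ along any sequence with $\max_jd_{0j}/r\to\infty$.} Pass to a subsequence on which each ratio $d_{0j}/r$ is bounded or tends to infinity. Let $B$ consist of $x_0$ and the atoms with bounded ratio. Then $2\le|B|<q$. Replace $d_{ij}$ by $d_{0j}$ whenever $x_i\in B$ and $x_j\notin B$. Every term changes by a factor $1+o(1)$, so it suffices to prove the lemma for this modified system.

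Given that there are $k$ particles in $B$, they have the law of $X_k(\nu|_B)$. By induction, the conditional probability that $x_0$ is occupied is nondecreasing in $k$. With $l$ particles in total, the law of $k$ is proportional to $Z_k(\nu|_B)Z_{l-k}(\nu_k)$, where $\nu_k=d(x_0,\cdot)^{\beta k}\nu|_{B^c}$. The induction hypothesis for $\nu_k+\delta_{x_0}$ says that
\[
Z_{l-k-1}(\nu_{k+1})\,Z_{l-k+1}(\nu_k)\le Z_{l-k}(\nu_{k+1})\,Z_{l-k}(\nu_k).
\]
So the law of $k$ increases in likelihood ratio from $l$ to $l+1$. Its support is an interval whose endpoints do not decrease. The law therefore increases stochastically, and the claim follows.

\emph{Step 3: a differential identity.} The computation is the one behind the null-vector equation of radial SLE (cf.\ \cite{Car}). Put $c_j=\cot\frac{x_0-x_j}2$, so that $1+c_j^2=d_{0j}^{-2}$, and let
\[
L=\partial_{x_0}^2-\frac\beta4\sum_{j\ge1}c_j\partial_{x_j}-\frac{\beta^2}{16}\sum_{j\ge1}c_j^2\partial_{t_j}.
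\]
We have $(c_i-c_j)\cot\frac{x_i-x_j}2=c_ic_j+1$. For $G=G_A^\pm$, with sums over $A$, it follows that
\begin{align*}
\frac{\partial_{x_0}^2G}G&=\frac{\beta^2}{16}\Big(\sum c_j\Big)^2\mp\frac\beta8\sum(1+c_j^2),\\
\sum c_j\partial_{x_j}\log G&=\frac\beta2\sum_{i<j}(c_ic_j+1)\mp\frac\beta4\sum c_j^2.
\end{align*}
With $\gamma=\beta(2-\beta)/16>0$ this gives
\[
\frac{LG}G=\mp\gamma\sum_{j\in A}d_{0j}^{-2}-\frac{\beta^2}{16}|A|\,(|A|-1\pm1).
\]
The product $|A|(|A|-1\pm1)$ equals $(k-1)^2$ in $Z_k^+$ and $(k-1)^2-1$ in $Z_k^-$, so it will cancel from $\Phi$.

Let $p_{k,j}^\pm=\partial_{t_j}\log Z_k^\pm$ and $\delta_j^\pm=p_{l+1,j}^\pm-p_{l,j}^\pm$. The $p_{k,j}^\pm$ are occupation probabilities in systems with $q-1$ atoms. Hence $\delta_j^\pm\ge0$ by induction, and $\sum_j\delta_j^\pm=1$. Put
\[
b_k^\pm=\frac\beta4\sum_jc_jp_{k,j}^\pm=\pm\partial_{x_0}\log Z_k^\pm,\qquad e^\pm=b_{l+1}^\pm-b_l^\pm.
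\]
Since $L\log Z=LZ/Z-(\partial_{x_0}\log Z)^2$, we obtain
\begin{equation}\label{LPhi}
L\Phi=\gamma\sum_j\frac{\delta_j^++\delta_j^-}{d_{0j}^2}+e^+(b_{l+1}^++b_l^+)-e^-(b_{l+1}^-+b_l^-).
\end{equation}
Moreover,
\begin{equation}\label{epm}
e^++e^-=-\partial_{x_0}\Phi,\qquad e^--e^+=\frac\beta4\sum_jc_j\partial_{t_j}\Phi.
\end{equation}

\emph{Step 4: a maximum principle.} Let $\Psi=\sum_{0\le i<j}\log(1/d_{ij})+\sum_j\sqrt{1+t_j^2}$. By Step 1, $\Phi-\varepsilon\Psi$ attains its maximum for each $\varepsilon>0$. The values of $\Phi$ at the maximizers tend to $\sup\Phi$ as $\varepsilon\to0$. At a maximizer,
\[
\nabla\Phi=\varepsilon\nabla\Psi,\qquad L\Phi\le\varepsilon L\Psi\le C\varepsilon/r^2.
\]
The last inequality uses $|c_j|\le1/r$ and the cotangent identity again. By \eqref{epm}, $|e^\pm|\le C\varepsilon/r$, while $|b_k^\pm|\le C/r$. So \eqref{LPhi} yields $\gamma/\max_jd_{0j}^2\le C\varepsilon/r^2$. Step 2 now applies to the maximizers and gives $\sup\Phi\le0$.
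\end{proof}

\begin{theorem}\label{thm:coupling}
The sets $X_l(\nu)$ can be coupled so that $X_0\subset X_1\subset X_2\subset\cdots$.
\end{theorem}

\begin{proof}
First let $\nu$ have $q$ atoms. Following Feder and Mihail \cite{FM}, we show by induction on $q$ that $\Prob(X_l\in\mathcal A)\le\Prob(X_{l+1}\in\mathcal A)$ for every increasing family $\mathcal A$. We may assume $1\le l\le q-2$.

Let $p_k=\Prob(x\in X_k)$, and let $a_k$ and $b_k$ be the probabilities of $X_k\in\mathcal A$ given $x\in X_k$ and given $x\notin X_k$. Since $|X_{l+1}|$ is constant, the covariances of the events $X_{l+1}\in\mathcal A$ and $x\in X_{l+1}$ sum to zero over $x$. So we can choose $x$ with $a_{l+1}\ge b_{l+1}$. The conditioned systems have $q-1$ atoms, hence $a_{l+1}\ge a_l$ and $b_{l+1}\ge b_l$. By Lemma~\ref{lem:mono},
\[
p_{l+1}a_{l+1}+(1-p_{l+1})b_{l+1}\ge p_la_{l+1}+(1-p_l)b_{l+1}\ge p_la_l+(1-p_l)b_l.
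\]
Strassen's theorem gives a coupling with $X_l\subset X_{l+1}$, and these couplings can be glued. A general $\nu$ is a weak limit of finitely supported measures. The law of $X_l(\nu)$ is weakly continuous in $\nu$ and inclusion is a closed condition, so the coupling passes to the limit.
\end{proof}

We now return to the line. Consider $n$ particles with density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_jw(\lambda_j)$, where $w$ is positive and continuous and decays faster than any power. For $z=E+i\eta$ with $\eta>0$, the map $x\mapsto\arg\frac{x-z}{x-\bar z}$ identifies $\R\cup\{\infty\}$ with $\T$. Under this identification
\begin{equation}\label{frame}
d(x,y)=\frac{\eta|x-y|}{|x-z||y-z|},
\end{equation}
and the particles form $X_n(\nu)$ with $\nu(dx)=w(x)|x-z|^{\beta(n-1)}dx$. We call this the \emph{frame} $z$. Let $\rho$ and $\rho_2$ be the one- and two-point correlation functions, and put $J(x,y)=\rho(x)\rho(y)-\rho_2(x,y)$.

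\begin{corollary}\label{cor:J}
We have $0\le J(x,y)\le\rho(x)\rho(y)$ and $\int J(x,y)dx=\rho(y)$. For $f\in L^2(\rho)$,
\begin{equation}\label{varJ}
\Var[S_n(f)]=\frac12\iint(f(x)-f(y))^2J(x,y)\,dx\,dy\le2\int f^2\rho.
\end{equation}
\end{corollary}

\begin{proof}
In the frame $z$, the set $X_{n-1}(\nu)$ is the $(n-1)$-particle ensemble on the line with weight $w(x)|x-z|^\beta$. Its one-point function is at most $\rho$, by Theorem~\ref{thm:coupling}. As $z\to y\in\R$, this function converges to $\rho_2(\cdot,y)/\rho(y)$. Hence $J\ge0$. The rest follows from $\int\rho_2(x,y)dx=(n-1)\rho(y)$.
\end{proof}

\section{Variance bounds for general weights}

In this section $0<\beta\le1$, $n\ge3$ and $\nu$ has no atoms. Write $\bra{X,f}=\sum_{x\in X}f(x)$, and let $\rho$, $\rho_2$ be the correlation measures of $X_n$. We write $\sd$ for the standard deviation and $\|\cdot\|$ for the supremum norm.

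For $j\ge1$, the Fourier coefficients of $-d(\cdot,0)^\beta$ are
\[
a_{\pm j}=\frac{\Gamma(1+\beta)\sin(\pi\beta/2)}{2^\beta\pi}\,\frac{\Gamma(j-\beta/2)}{\Gamma(j+1+\beta/2)}.
\]
Thus $a_j\ge c\beta/j^2$, and $a_j/\beta\to1/(2|j|)$ as $\beta\to0$. Put $\|h\|_\beta^2=\sum_{j\ne0}|\hat h_j|^2/a_j$. For Lipschitz $h$ on $\T$, the quantity $\beta\|h\|_\beta^2$ is bounded in $\beta$, and
\begin{equation}\label{toD}
\lim_{\beta\to0}\beta\|h\|_\beta^2=2\sum_j|j||\hat h_j|^2=D(h).
\end{equation}
The last equality holds in any frame, by the M\"obius invariance of $D$.

\begin{lemma}\label{lem:upper}
There is an absolute constant $C$ such that, for continuous $f,h$ on $\T$ and $0<\varepsilon<1$,
\[
\sd\bra{X_n,f}\le\Big(\int(f-h)^2d\rho+\frac{\|h\|_\beta^2}{1-\varepsilon}\Big)^{1/2}+C\,\frac{\|f\|+\|h\|}{\sqrt\varepsilon}.
\]
\end{lemma}

\begin{proof}
By weak continuity we may instead take $\nu$ with finitely many atoms, more than $n$ in number. Subtracting a constant from $f$ and $h$, we may assume $\hat h_0=0$. Let $k=(1-\varepsilon)d^\beta$. Let $X$ be a random set of atoms, with probability proportional to
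\[
\alpha^{|X|}\prod_{x\in X}\nu(\{x\})\prod_{\{x,y\}\subset X}k(x,y),
\]
where $\alpha>0$ is chosen so that $\Ex|X|=n$. Put $\Lambda_x(X)=\alpha\nu(\{x\})\prod_{y\in X}k(x,y)$, which vanishes for $x\in X$. For any $\varphi$,
\begin{equation}\label{GNZ}
\Ex\sum_{x\in X}\varphi(x,X\setminus x)=\Ex\sum_x\Lambda_x(X)\varphi(x,X).
\end{equation}
Define $\nabla_xF(X)=F(X\cup x)-F(X)$ and
\[
\delta(u)=\sum_{x\in X}u_x(X\setminus x)-\sum_x\Lambda_x(X)u_x(X).
\]
By \eqref{GNZ}, $\Ex[\delta(u)F]=\Ex\sum_x\Lambda_xu_x\nabla_xF$. The operator $-\delta\nabla$ generates an irreducible reversible chain on a finite set. So for $F=\bra{X,f}$ we can write $F-\Ex F=\delta(u)$ with $u=\nabla H$ for some $H$.

For $x\notin X$, the identity $\Lambda_y(X\cup x)=k(x,y)\Lambda_y(X)$ gives
\[
\nabla_x\delta(u)=u_x+\sum_y(1-k(x,y))\Lambda_yu_y+\sum_{y\in X}\nabla_xu_y(X\setminus y)-\sum_yk(x,y)\Lambda_y\nabla_xu_y.
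\]
Multiply by $\Lambda_xu_x$, sum over $x$ and take expectations. Apply \eqref{GNZ} to the third term. The last two terms then combine to
\[
\Ex\sum_{x,y}\Lambda_x\Lambda_yk(x,y)\,\nabla_yu_x\,\nabla_xu_y=\Ex\sum_{x,y}\Lambda_x\Lambda_yk(x,y)(\nabla_x\nabla_yH)^2\ge0.
\]
Writing $\chi_x=\Lambda_xu_x$, we have shown that
\[
\Var F\ge\Ex\Big[\sum_x\Lambda_xu_x^2+\sum_{x,y}(1-k(x,y))\chi_x\chi_y\Big].
\]
Also $\Var F=\Ex[\delta(u)F]=\Ex\sum_x\chi_xf(x)$. Subtract the inequality from twice this identity, and split $f=(f-h)+h$. The Fourier coefficients of $1-k$ are $(1-\varepsilon)a_j$ for $j\ne0$, and at least $\varepsilon$ for $j=0$. Completing squares gives
\[
\Var F\le\Ex\bra{X,(f-h)^2}+\frac{\|h\|_\beta^2}{1-\varepsilon}+\frac{|\hat h_0|^2}\varepsilon.
\]
This inequality holds for all $f$ and $h$. The choice $f=h=1$ shows that $\Var|X|\le1/\varepsilon$.

Given $|X|=l$, the set $X$ has the law of $X_l$. By Theorem~\ref{thm:coupling}, we can couple $X$ and $X_n$ so that they differ by $\big||X|-n\big|$ points. Replacing $X$ by $X_n$ therefore changes $\sd F$ by at most $\|f\|/\sqrt\varepsilon$, and $\Ex\bra{X,(f-h)^2}$ by at most $\|f-h\|^2/\sqrt\varepsilon$.
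\end{proof}

\begin{lemma}\label{lem:lower}
Let $\|f\|,\|g\|\le A$ and $\int g\,d\rho=0$. Put $R=A(A+\sd\bra{X_n,f}+\sd\bra{X_n,g})$. Then, with an absolute constant $C$,
\[
\Var\bra{X_n,f}\ge2\int fg\,d\rho-\int g^2d\rho-\iint g(x)g(y)\big(d(x,y)^{-\beta}-1\big)\,d\rho_2-CR.
\]
\end{lemma}

\begin{proof}
Use the coupling of Theorem~\ref{thm:coupling}. Put $F_j=\bra{X_j,f}-\Ex\bra{X_n,f}$, $G_j=\bra{X_j,g}$, $l=n-2$ and
\[
T=\frac{Z_l}{Z_{l+1}}\int g(x)\prod_{y\in X_l}d(x,y)^\beta\,\nu(dx).
\]
Regarding the integration variables in $T$ and $T^2$ as extra particles, we find
\begin{gather*}
\Ex[TF_l]=\Ex[G_{l+1}F_{l+1}]-\Ex\bra{X_{l+1},fg},\qquad
\Ex[TG_l]=\Ex[G_{l+1}^2]-\Ex\bra{X_{l+1},g^2},\\
\Ex[T^2]=\frac{Z_lZ_{l+2}}{Z_{l+1}^2}\iint g(x)g(y)d(x,y)^{-\beta}d\rho_2.
\end{gather*}
The ratio $(j+1)Z_{j+1}/Z_j=\int\Ex\prod_{y\in X_j}d(x,y)^\beta\nu(dx)$ is nonincreasing in $j$, by the coupling and $d\le1$. So the prefactor in $\Ex[T^2]$ is at most one, and dropping it gives an upper bound. Also $\iint g(x)g(y)d\rho_2=\Ex[G_n^2]-\int g^2d\rho$.

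For $l\le j\le n$, the variables $F_j$ and $G_j$ differ from $F_n$ and $G_n$ by at most $2A$. Therefore
\begin{align*}
\Ex[(G_l-T)F_l]&=\int fg\,d\rho+O(R),\\
\Ex[(G_l-T)^2]&\le\int g^2d\rho+\iint g(x)g(y)\big(d(x,y)^{-\beta}-1\big)d\rho_2+O(R),
\end{align*}
and $\Ex[F_l^2]=\Var\bra{X_n,f}+O(R)$. It remains to use $F_l^2\ge2(G_l-T)F_l-(G_l-T)^2$.
\end{proof}

\section{The mean density}

From now on we assume \eqref{regime} and take $n$ large. We work with the weights
\begin{equation}\label{tilt}
w=e^{-\kappa V/2+\xi_n},\qquad \xi_n\text{ continuous},\qquad\|\xi_n\|\to0.
\end{equation}
The ensemble \eqref{density} is the case $\xi_n=0$. The mean density $m=\rho/n$ is positive and continuous, and decays faster than any power.

We use two consequences of the identity
\[
U^\chi(x+ir)-U^\chi(x)=\frac12\int\log\Big(1+\frac{r^2}{(x-y)^2}\Big)\chi(dy).
\]
First, for $\chi\ge0$,
\begin{equation}\label{mass}
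\chi([x-r,x+r])\le3\big(U^\chi(x+ir)-U^\chi(x)\big).
\end{equation}
Second, if $\chi$ has a continuous density $\chi'$ near $x$, then the upward normal derivative of $U^\chi$ at $x$ is $\pi\chi'(x)$.

Let $a\in(0,1)$ be a H\"older exponent of $V$ on a large interval. For $x\in\supp\mu$ and $y\in\R$ we have $U^\mu(y)-U^\mu(x)\le C|y-x|^a$, because $\zeta(y)\ge0=\zeta(x)$ and $U^\mu$ grows logarithmically. The Poisson formula and \eqref{mass} give $\mu([x-r,x+r])\le Cr^a$. Consequently $U^\mu$ is $a$-H\"older on $\C$.

Put $\psi=\kappa(U^m-U^\mu)$, and define $R$ on $\R$ by
\begin{equation}\label{MF}
\log m=\psi-\kappa\zeta+R.
\end{equation}
The mean-field equation would say that $R$ is constant. The next lemma shows that it varies slowly.

\begin{lemma}\label{lem:R}
Let $M(y)=\sup_{|s-y|\le1/n}m(s)$. There are numbers $\varepsilon_n\to0$ such that, for all real $x,y$,
\[
R(y)-R(x)\le\varepsilon_n\big(1+\log(1+\kappa|x-y|)\big)+\beta\log(1+M(y)).
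\]
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:J}, $\pi_y=J(\cdot,y)/\rho(y)$ is a probability density bounded by $\rho$. Given a particle at $y$, the other particles have intensity $\rho-\pi_y$. Denoting their law by $\Ex^y$, Jensen's inequality gives
\[
\frac{\rho(x)w(y)}{\rho(y)w(x)}=\Ex^y\prod_j\Big|\frac{x-\lambda_j}{y-\lambda_j}\Big|^\beta\ge\exp\Big(\beta\int\log\Big|\frac{x-s}{y-s}\Big|(\rho-\pi_y)(s)\,ds\Big).
\]
Hence
\[
R(y)-R(x)\le2\|\xi_n\|+\beta\log(1+n|x-y|)+\beta\int\log_+\frac1{n|y-s|}\,\pi_y(s)\,ds.
\]
The last integral is at most $\int_0^\infty\min(1,2M(y)e^{-u})du\le2+\log(1+M(y))$. Finally, $\log(1+nr)\le\log(1/\beta)+\log(1+\kappa r)$ and $\beta\log(1/\beta)\to0$.
\end{proof}

\begin{lemma}\label{lem:apriori}
There are constants $C,b>0$ such that
\[
\sup_\C|\psi|\le C\log\kappa,\qquad m\le\kappa^Ce^{-\kappa\zeta/2},\qquad\int_{x-r}^{x+r}m\le Cr^b\quad(x\in\R,\ r>0).
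\]
In particular $m\to\mu$ weakly.
\end{lemma}

\begin{proof}
Let $r_0=\kappa^{-1/a}$. Let $\mu_0$ and $\mu_1$ be the convolutions of $\mu$ with the triangular density on $[-r_0,r_0]$ and with the Cauchy density of scale $r_0$. Their densities are continuous, with $\mu_0'\le1/r_0$ and $\mu_1'(x)\ge cr_0/(1+x^2)$. The functions $\psi_i=\kappa(U^m-U^{\mu_i})$ are continuous on the Riemann sphere and vanish at infinity. They differ from $\psi$ by $O(1)$.

The function $\psi_0$ is subharmonic off $\supp\mu_0$, so it attains its maximum at some $x_0\in\supp\mu_0$. Its normal derivative there is nonpositive, so $m(x_0)\le1/r_0$. Also $\kappa\zeta(x_0)\le C$. By \eqref{MF},
\begin{equation}\label{sup}
\sup\psi\le C\log\kappa-R(x_0).
\end{equation}
The function $\psi_1$ is harmonic off $\R$. It is superharmonic near infinity, where $m<\mu_1'$. So it attains its minimum at a real point $x_1$, and $m(x_1)\ge\mu_1'(x_1)$. Thus
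\begin{equation}\label{inf}
\inf\psi\ge-C\log\kappa-2\log(1+|x_1|)+\kappa\zeta(x_1)-R(x_1).
\end{equation}
Lemma~\ref{lem:R} and the growth of $V$ give
\[
|R(x)-R(x_0)|\le C\log\kappa+\log(1+|x|)+\beta\log(1+\|m\|),\qquad 3\log(1+|x|)\le C+\kappa\zeta(x)/2.
\]
Then \eqref{MF} and \eqref{sup} yield $\log m\le C\log\kappa-\kappa\zeta/2+\beta\log(1+\|m\|)$. Taking the supremum shows that $\|m\|\le\kappa^C$, and the second claim follows. Subtracting \eqref{inf} from \eqref{sup} proves the first claim, since $\psi(\infty)=0$. It implies $U^m\to U^\mu$ uniformly, and hence $m\to\mu$.

By \eqref{mass}, the $m$-mass of $[x-r,x+r]$ is at most $C(r^a+\kappa^{-1}\log\kappa)$. It is also at most $2r\kappa^C$. Use the former bound for $r\ge\kappa^{-2C}$ and the latter for smaller $r$.
\end{proof}

\begin{theorem}\label{thm:local}
If $\mu$ has a continuous positive density on an open interval $I$, then $m\to\mu'$ uniformly on compact subsets of $I$.
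\end{theorem}

\begin{proof}
All estimates below are uniform for $x_0$ in a compact subset of $I$. Note that $\zeta=0$ on $I$. Fix a small $\delta>0$, and on the closed upper half-plane put
\[
B(z)=\delta\operatorname{Re}\,(1-i\kappa(z-x_0))^{1/2}.
\]
This function is harmonic, $B(x_0)=\delta$, and $B(z)\ge\frac\delta2(1+\kappa|z-x_0|)^{1/2}$. Its normal derivative is at most $\delta\kappa/2$ in absolute value.

The function $\psi-B$ attains its maximum at a real point $x_1$. By Lemma~\ref{lem:apriori}, $B(x_1)\le C\log\kappa$, so $x_1-x_0\to0$. Comparing normal derivatives at $x_1$ gives $m(x_1)\le\mu'(x_1)+\delta$. By \eqref{MF} and Lemma~\ref{lem:R}, for large $n$,
\begin{align}
\log m(x_0)&\le\log m(x_1)+\delta-B(x_1)+R(x_0)-R(x_1)\notag\\
&\le\log(\mu'(x_1)+\delta)+\delta+\beta\log(1+M(x_0)).\label{loc}
\end{align}

Fix a compact subinterval of $I$, and let $A_j$ be the supremum of $\log(1+m)$ over its $j/n$-neighborhood. By \eqref{loc}, $A_j\le C+\beta A_{j+1}$ for $j\le cn$. Also $A_j\le C\log\kappa$ for all $j$. Iterating shows that $A_1$ is bounded. So $M$ is locally bounded on $I$, uniformly in $n$, and the last term of \eqref{loc} tends to zero. This proves the upper bound.

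At a minimum point $x_1$ of $\psi+B$, the same argument gives
\[
\log m(x_0)\ge\log(\mu'(x_1)-\delta)-\delta-\beta\log(1+M(x_1)),
\]
which proves the lower bound.
\end{proof}

\section{Central limit theorems}

\subsection{Linear statistics at one scale}

The following observation explains why we allowed the perturbations \eqref{tilt}.

\begin{lemma}\label{lem:clt}
Let $f_n$ be continuous and $\|f_n\|/s_n\to0$. Suppose that $\Var[S_n(f_n)]/s_n^2\to\sigma^2$ for every sequence of weights \eqref{tilt}. Then, under \eqref{density}, $(S_n(f_n)-\Ex[S_n(f_n)])/s_n\dto\Normal(0,\sigma^2)$.
\end{lemma}

\begin{proof}
The second derivative at $t$ of the logarithmic Laplace transform is $\Var[S_n(f_n)]/s_n^2$, computed with $\xi_n=tf_n/s_n$. It converges to $\sigma^2$ along every bounded sequence of values of $t$, hence locally uniformly. Integrate twice.
\end{proof}

Write $f_\eta(x)=f((x-E)/\eta)$. We treat two settings together:
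\begin{itemize}
\item[(G)] $E=0$ and $\eta=1$;
\item[(M)] $E\in I_0$, $\eta\to0$ and $n\eta\to\infty$, under the hypothesis of Theorem~\ref{thm:count}.
\end{itemize}
Put $p=n\eta$, $v=(p^{-1}+\beta)^{-1}$ and $\tilde m(u)=m(E+\eta u)$. Note that $v\to\infty$. Along a subsequence, $v/p\to s\in[0,1]$, $\beta v\to1-s$, and $\tilde m$ converges vaguely to a measure $m_\infty$. In case (G), $s=0$ and $m_\infty=\mu$. In case (M), Theorem~\ref{thm:local} shows that $\tilde m$ converges locally uniformly to the constant $\varrho=\lim\mu'(E)$.

\begin{lemma}\label{lem:scale}
Let $f,h$ be Lipschitz with compact support, and let $g\in C_c(\R)$ satisfy $\int g\,dm_\infty=0$. For the weights \eqref{tilt}, along such a subsequence,
\begin{align}
\limsup\frac{\Var[S_n(f_\eta)]}v&\le\limsup\Big(\frac pv\int(f-h)^2\tilde m+\frac{D(h)}{\beta v}\Big),\label{up}\\
\liminf\frac{\Var[S_n(f_\eta)]}v&\ge2\int fg\,dm_\infty-s\int g^2dm_\infty-(1-s)\cE(gm_\infty).\label{low}
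\end{align}
\end{lemma}

\begin{proof}
Work in the frame $E+i\eta$ and in the variable $u=(x-E)/\eta$. Then $\rho=p\tilde m$, and the distance \eqref{frame} does not depend on $n$. Inequality \eqref{up} follows from Lemma~\ref{lem:upper} and \eqref{toD}, on letting $n\to\infty$ and then $\varepsilon\to0$.

For \eqref{low} we may assume $\Var[S_n(f_\eta)]=O(v)$. Subtract from $g$ an $o(1)$ multiple of a fixed bump function, to obtain $g_n$ with $\int g_n\tilde m=0$. Apply Lemma~\ref{lem:lower} to $f$ and $(v/p)g_n$. By \eqref{varJ}, its error term is $O(\sqrt v)$. After division by $v$, the main terms are
\[
2\int fg_n\tilde m-\frac vp\int g_n^2\tilde m-\beta v\iint g_n(u)g_n(u')\,\frac{d(u,u')^{-\beta}-1}\beta\,\frac{d\rho_2}{p^2}.
\]
By Corollary~\ref{cor:J}, $\rho_2/p^2\le\tilde m\otimes\tilde m$, and the difference has mass $O(1/p)$ on compact sets. The kernel $(d^{-\beta}-1)/\beta$ converges to $\log(1/d)$ locally uniformly off the diagonal. On compact sets it is at most $C|u-u'|^{-b/2}$. Lemma~\ref{lem:apriori} in case (G), and Theorem~\ref{thm:local} in case (M), therefore show that the region $|u-u'|<\delta$ contributes uniformly little as $\delta\to0$.

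So the double integral converges to $\iint g(u)g(u')\log(1/d)\,dm_\infty dm_\infty$. This equals $\cE(gm_\infty)$, by \eqref{frame} and $\int g\,dm_\infty=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}\,{\rm(i), (ii)}]
If $f_1$ is polynomially bounded and vanishes near $K$, then Lemma~\ref{lem:apriori} gives $\kappa\int f_1^2m\to0$. By \eqref{varJ}, $\beta\Var[S_n(f_1)]\to0$. So we may assume that $f$ is Lipschitz with compact support. The same estimate shows that, in case (G), the first term on the right of \eqref{up} tends to zero when $h=f$ near $K$. Since $\beta v\to1$, part (i) follows from Lemma~\ref{lem:scale}, for all weights \eqref{tilt}. Lemma~\ref{lem:clt} then gives part (ii).
\end{proof}

In case (M) we recover the mesoscopic variance of \cite{DLP}, under our weaker assumptions. Let $\hat f(\omega)=\int f(u)e^{-i\omega u}du$ and
\[
\Sigma_n^2(f)=\frac1{2\pi}\int\frac{|\omega||\hat f(\omega)|^2}{\pi\beta+|\omega|/(n\eta\mu'(E))}\,d\omega.
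\]

\begin{corollary}\label{cor:meso}
In case {\rm(M)}, let $f\neq0$ be Lipschitz with compact support. Then $\Var[S_n(f_\eta)]\sim\Sigma_n^2(f)$ for all weights \eqref{tilt}. Under \eqref{density}, $(S_n(f_\eta)-\Ex[S_n(f_\eta)])/\Sigma_n(f)\dto\Normal(0,1)$.
\end{corollary}

\begin{proof}
Along a subsequence as above,
\[
\frac{\Sigma_n^2(f)}v\to Q:=\frac1{2\pi}\int\frac{|\hat f(\omega)|^2}{s/\varrho+(1-s)\pi/|\omega|}\,d\omega\in(0,\infty).
\]
We have $D(h)=\frac1{2\pi^2}\int|\omega||\hat h|^2d\omega$, and $\cE(\chi)=\frac12\int|\hat\chi|^2|\omega|^{-1}d\omega$ when $\chi$ has total mass zero. Optimizing at each frequency shows that the supremum of the right side of \eqref{low} is $Q$. Here we use that derivatives of $C_c^\infty$ functions are dense for the relevant norm. Likewise the infimum of the right side of \eqref{up} is $Q$: take $h=f$ if $s=0$, take $h=0$ if $s=1$, and otherwise use the density of $C_c^\infty$ in $H^{1/2}(\R)$. Lemma~\ref{lem:clt} completes the proof.
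\end{proof}

\subsection{The counting function}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We first compute variances, for arbitrary weights \eqref{tilt}. Regard $J$ as a positive measure on $\R^2$. By \eqref{varJ},
\[
\Var[N(E)]=J\{x\le E<y\}.
\]
We decompose this set according to the size of $y-x$.

Let $f$ be a fixed trapezoidal function, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Apply Lemma~\ref{lem:upper} with $h=f$ and $\varepsilon=1/2$ in the frame $x_0+ir$. By \eqref{varJ}, for all $x_0\in\R$ and $r>0$,
\begin{equation}\label{box}
\beta J\{|x-x_0|\le r,\ |y-x_0|\ge2r\}\le C.
\end{equation}
Put
\[
T(E,r)=\beta J\{x\le E<y,\ r<y-x\le2r\}.
\]
Covering $[E-2r,E]$ by four intervals, we see from \eqref{box} that $T(E,r)\le C$.

Next suppose $E\in I_0$, $r\to0$ and $\kappa r\to\infty$. Apply Corollary~\ref{cor:meso} with $\eta=r$, and polarize. For $f,g\in C_c^\infty$ with disjoint supports, this gives
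\[
\beta\iint f_r(x)g_r(y)\,dJ=-\beta\Cov(S_n(f_r),S_n(g_r))\to\frac1{\pi^2}\iint\frac{f(u)g(u')}{(u-u')^2}\,du\,du'.
\]
So the rescaled positive measures $\beta J$ converge vaguely, off the diagonal, to $\pi^{-2}(u-u')^{-2}du\,du'$. In particular $T(E,r)\to\pi^{-2}\log2$.

Since this holds along all such sequences, for every $\delta>0$ there is $L$ such that $|T(E,r)-\pi^{-2}\log2|\le\delta$ for large $n$, all $E\in I_0$ and all $r\in[L/\kappa,1/L]$. The pairs with $y-x\le1/\kappa$ contribute at most $\beta\int_{E-1/\kappa}^E\rho\le C$. Summing over dyadic $r$, we conclude that for bounded $r_1$ with $\kappa r_1\to\infty$,
\begin{equation}\label{sum}
\beta J\{x\le E<y,\ y-x\le r_1\}\sim\pi^{-2}\log(\kappa r_1).
\end{equation}

The pairs with $x\le E<y$ and $y-x>1$ contribute $O(1)$ to $\beta J$. This follows from \eqref{box} for $x$ in a compact set, and from Lemma~\ref{lem:apriori} for $x$ outside it. Hence
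\begin{equation}\label{half}
\beta\Var[N(E)]\sim\pi^{-2}\log\kappa.
\end{equation}
Similarly, $\Var[N(b)-N(a)]=J\{x\in(a,b],\ y\notin(a,b]\}$. The pairs with $|x-y|>b-a$ contribute $O(1/\beta)$, by \eqref{box}. The remaining pairs form two sets of the type \eqref{sum}, one at each endpoint. So if $\kappa(b-a)\to\infty$, then
\begin{equation}\label{interval}
\beta\Var[N(b)-N(a)]\sim2\pi^{-2}\log(\kappa(b-a))\sim\beta s_n^2.
\end{equation}
If $\kappa(b-a)$ stays bounded, the left side is $O(1)$ by \eqref{varJ}. Polarization now gives
\begin{equation}\label{cov}
\pi^2\beta\Cov(N(a),N(b))=\log\kappa-\log(1+\kappa|a-b|)+o(\log\kappa).
\end{equation}

We turn to the limit laws. Replace each indicator $\mathbf 1_{(-\infty,E]}$ by a continuous ramp of width $1/\kappa$. By \eqref{varJ} and Theorem~\ref{thm:local}, the difference has variance $O(1/\beta)$, which is negligible in \eqref{half}--\eqref{cov}. Lemma~\ref{lem:clt}, applied to linear combinations of ramps, proves (i). It also proves (ii) when $\kappa(b-a)\to\infty$.

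By passing to subsequences, it remains to treat (ii) when $\kappa(b-a)$ is bounded. Then case (M) holds with $E=a$ and $\eta=b-a$. Moreover, $s_n^2=\Sigma_n^2(\mathbf 1_{(0,1]})$ is of order $p$. For $f$ supported in $[-1,2]$, both $\Var[S_n(f_\eta)]$ and $\Sigma_n^2(f)$ are at most $Cp\int f^2$. So the claim follows from Corollary~\ref{cor:meso}, by approximating $\mathbf 1_{(0,1]}$ in $L^2$ with Lipschitz functions.
\end{proof}

\subsection{Equality of the two variances}

Let $\mathcal H=\{u:D(u)<\infty\}$, a Hilbert space modulo constants. Each $u\in\mathcal H$ extends harmonically to both half-planes, with $\int_\C|\nabla u|^2=2\pi D(u)$. We use quasi-continuous representatives, and ``q.e.'' means outside a set of logarithmic capacity zero. The following facts are standard \cite{AH,FOT}.
\begin{itemize}
\item[(a)] If $\chi$ is a compactly supported signed measure on $\R$ of total mass zero, and $|\chi|$ has finite energy, then $\int u\,d\chi=-D(u,U^\chi)$ and $D(U^\chi)=\cE(\chi)$.
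\item[(b)] If $u=0$ almost everywhere on an open subset of $\R$, then $u=0$ q.e.\ on it.
\item[(c)] If $u=0$ q.e.\ on a compact set $F\subset\R$, then $u$ is a $D$-limit of functions in $C_c^\infty(\R\setminus F)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:global}\,{\rm(iii)}]
We may assume that $f$ is Lipschitz with compact support. Let $\sigma_f^2(F)$ be defined like $\sigma_f^2$, with $F$ in place of $K$. Say that $\mu$ \emph{controls} $F$ if every $u\in\mathcal H$ that vanishes $\mu$-a.e.\ vanishes q.e.\ on $F$.

Let $\Pi$ be the orthogonal projection onto the closure of $\{U^{g\mu}:g\in C_c(\R),\ \int g\,d\mu=0\}$. By (a), $\tau_f^2=D(\Pi f)$, and $u=f-\Pi f$ is constant $\mu$-a.e. Normalize this constant to be zero. If $\mu$ controls $F$, then (c) gives $u_k\in C_c^\infty(\R\setminus F)$ with $D(f-u_k)\to D(\Pi f)$. Therefore
\begin{equation}\label{control}
\sigma_f^2(F)\le\tau_f^2\le\sigma_f^2(K),
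\end{equation}
the second inequality being contained in part (i).

Under the first condition in (iii), $\mu$ controls $K$, by (b) and because countable sets have capacity zero. For real analytic $V$, the set $K$ is a finite union of intervals and points, and the density of $\mu$ has finitely many zeros on it \cite{DKM,KM}. So that condition holds.

For the last assertion, let $\mu_t,\zeta_t,K_t$ correspond to the potential $tV$. Fix $t'>t$. We claim that $K_{t'}\subset K_t$ (cf.\ \cite{BR}) and that $\mu_t$ controls $K_{t'}$. The function
\[
\varphi=\zeta_{t'}/t'-\zeta_t/t=U^{\mu_t}/t-U^{\mu_{t'}}/t'+\text{const}
\]
extends continuously to $\C$ and tends to $+\infty$ at infinity. It is superharmonic off $\supp\mu_t$ and nonnegative on $\supp\mu_t$. Hence $\varphi\ge0$ on $\C$, and $\varphi>0$ off $\R$. On $K_{t'}$ we have $\varphi=-\zeta_t/t\le0$. So $\varphi=0$ on $K_{t'}$, and $K_{t'}\subset K_t$.

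Suppose $u\in\mathcal H$ vanishes $\mu_t$-a.e. Replacing $u$ by $\min(|u|,1)$, we may assume $0\le u\le1$. The functions $u_k=(u-k\varphi)_+$, $k\ge1$, belong to $H^1(\C)$, have a common compact support, and vanish $\mu_t$-a.e. Thus
\[
\int\nabla\varphi\cdot\nabla u_k=\frac{2\pi}{t'}\int u_k\,d\mu_{t'}\ge0,\qquad
\int|\nabla u_k|^2=\int\nabla(u-k\varphi)\cdot\nabla u_k\le\int\nabla u\cdot\nabla u_k.
\]
So $(u_k)$ is bounded in $H^1(\C)$. It tends to zero off $\R$, hence weakly. By Mazur's lemma, a sequence of convex combinations of the $u_k$ tends to zero strongly, and a subsequence does so q.e. But all these combinations equal $u$ on $K_{t'}$. This proves the claim.

By \eqref{control}, $\tau_f=\sigma_f$ for the potential $tV$ at every continuity point of the monotone function $t\mapsto\sigma_f^2(K_t)$. Apply this to a countable $D$-dense family of functions $f$. Since $\tau_f$ and $\sigma_f$ are seminorms bounded by $D(f)^{1/2}$, the equality extends to all $f$ for every $t$ outside a countable set.
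\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item[(i)] (Single eigenvalues) Let $\lambda_{(k)}$ be the $k$th smallest particle, and define $E_k$ by $\Ex[N(E_k)]=k$. Suppose $E_k$ stays in $I_0$. Since $\{\lambda_{(k)}\le E\}=\{N(E)\ge k\}$, Theorems~\ref{thm:count} and \ref{thm:local} give
\[
\pi n\mu'(E_k)\sqrt{\frac\beta{\log(n\beta)}}\,(\lambda_{(k)}-E_k)\dto\Normal(0,1).
\]
This is the analogue of Gustavsson's theorem \cite{Gus} in the regime \eqref{regime}.

\item[(ii)] (What is not proved) All our statistics are centered at their expectations, and we give no rate of convergence. For analytic one-cut potentials, rates and an expansion of the mean are available in \cite{DLP}. For the exceptional potentials with $\tau_f<\sigma_f$, we have only the two-sided bound of Theorem~\ref{thm:global}(i). The log-determinant is not covered either, since it would require control of $J$ between widely separated scales.
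\end{itemize}

\end{document}
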